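\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Variation and rigidity of volumes of representations}
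\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider representations of the fundamental group of a compact oriented manifold in a semisimple Lie group, with amenable holonomy on the boundary. In dimension three we prove that the volume is locally a $C^1$ function of the peripheral eigenvalues. Hence the variation formula of Pitsch and Porti holds along continuous paths, with no condition on invariant flags, and in every complex semisimple group. In dimension at least four we prove that the volume defined by any invariant form does not vary. We also prove Guilloux's conjecture that $\PSL_n(\C)$-representations of almost maximal volume are close to the geometric one.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented smooth manifold of dimension $q\geq 2$, with fundamental group $\pi$. Denote its boundary components by $N_1,\dots,N_k$ and their fundamental groups by $\pi_1,\dots,\pi_k$. Let $G$ be a connected semisimple Lie group with finite center, and $\omega$ an invariant $q$-form on its symmetric space. Write $\Hom_{am}(\pi,G)$ for the space of representations $\rho$ such that each $\rho(\pi_i)$ has amenable closure. When the $\pi_i$ are amenable, this is the whole variety of representations. Every $\rho\in\Hom_{am}(\pi,G)$ has a volume $\vol_\omega(\rho)$, see Definition~\ref{def:vol}. It agrees with the usual one when the class of $\omega$ is bounded, but the definition does not require boundedness.

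For closed manifolds the volume is locally constant \cite{Rez,Tho}. For surfaces with boundary it varies with the rotation numbers of the boundary \cite{BIW}. For cusped hyperbolic three-manifolds and $G=\SL_n(\C)$ its variation was computed in \cite{NZ,Hod} for $n=2$, and in \cite{BFG,DGG} on spaces of decorated triangulations. Pitsch and Porti \cite{PP} dispensed with triangulations. Their formula holds along differentiable paths for which the peripheral holonomy can be put in triangular form differentiably. In dimension $q\geq4$, Kim and Kim \cite{KK} proved that the volume is locally constant for hyperbolic manifolds and $G=\mathrm{SO}(q,1)$; see also \cite{BBIint}.

The aim of this paper is to determine the variation for all $G$, all $\omega$ and all $q\geq3$. We begin with $q=3$, where invariant forms only come from complex simple factors. So let $G$ be complex, with compact form $\fk$, and let $\langle\, ,\rangle$ be an invariant complex bilinear form on $\fg$ that is real on $\fk$. Write $\vol$ for the volume defined by
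\begin{equation}\label{eq:varpi}
\varpi(x,y,z)=-2\,\Im\langle x,[y,z]\rangle,\qquad x,y,z\in i\fk .
\end{equation}
For $\SL_n(\C)$ and $\PSL_n(\C)$ we take $\langle x,y\rangle=\tr(xy)$, which gives the volume of \cite{BBI,PP}.

Fix a Borel subgroup $B$ and a maximal torus $D\subset B$ with Lie algebra $\fd=\fa\oplus i\fa$, where $\fa\subset i\fk$. Suppose that each $\rho|_{\pi_i}$ is conjugate into $B$. Conjugating and projecting to $D$ gives a class $\chi\in\HH^1(\partial M;D)$, which we call a \emph{system of eigenvalues} of $\rho$. Let $\mathcal E\subset\Hom(\pi,G)\times\HH^1(\partial M;D)$ be the space of all such pairs $(\rho,\chi)$. A local logarithm $\lambda\in\HH^1(\partial M;\fd)$ of $\chi$ has a well defined real part, so that
\[
\eta_\lambda(\dot\lambda)=\int_{\partial M}\langle \Im\dot\lambda\wedge\Re\lambda\rangle
\]
defines a $1$-form $\eta$ on $\HH^1(\partial M;D)$.

The main result is the following.

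\begin{theorem}\label{thm:main}
Let $q=3$ and let $G$ be complex. Every point of $\mathcal E$ has a neighborhood $\mathcal U$ for which there is a $C^1$ function $\Phi$ on $\HH^1(\partial M;D)$ with
\[
\vol(\rho)=\Phi(\chi)\quad\text{and}\quad d\Phi_\chi=\eta_\chi\qquad\text{for all }(\rho,\chi)\in\mathcal U .
\]
\end{theorem}

The theorem applies at singular points and at reducible representations, and the boundary may have any genus. In the setting of \cite{PP} it reads as follows. Let $\partial M$ be a union of tori, and let $l_i,m_i$ be a positively oriented basis of $\pi_i$.

\begin{corollary}\label{cor:paths}
Let $\rho_t$, $t\in[0,1]$, be a continuous path in $\Hom(\pi,\SL_n(\C))$. Let $a_i(t),b_i(t)\in\mathfrak{sl}_n(\C)$ be continuous diagonal matrices whose exponentials list the joint eigenvalues of $\rho_t(l_i),\rho_t(m_i)$.
\begin{enumerate}
\item At every $t$ where the $a_i$ and $b_i$ are differentiable, so is the volume, and
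\[
\frac{d}{dt}\vol(\rho_t)=\sum_{i=1}^k\tr\big(\Re(b_i)\,\Im(\dot a_i)-\Re(a_i)\,\Im(\dot b_i)\big).
\]
\item If the $a_i$ and $b_i$ have bounded variation, which is automatic when $\rho_t$ is of class $C^n$, then
\[
\vol(\rho_1)-\vol(\rho_0)=\sum_{i=1}^k\int_0^1\tr\big(\Re(b_i)\,d\Im(a_i)-\Re(a_i)\,d\Im(b_i)\big).
\]
\end{enumerate}
\end{corollary}

The only hypothesis left in (1) is the one needed to write down the formula. In higher dimension there is no variation at all.

\begin{theorem}\label{thm:high}
Let $q\geq4$. For every $G$ and every $\omega$, the function $\vol_\omega$ is constant on the connected components of $\Hom_{am}(\pi,G)$. If the $\pi_i$ are amenable, it takes finitely many values on $\Hom(\pi,G)$.
\end{theorem}

This covers, for instance, real, complex and quaternionic hyperbolic manifolds of finite volume and dimension at least four, with any target group. It also covers all the higher Borel classes of $\SL_n(\C)$.

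Our last result is global. Assume that the interior of $M$ is a hyperbolic three-manifold of finite volume. Let $\rho_{geom}$ be its holonomy composed with the irreducible representation $\PSL_2(\C)\to\PSL_n(\C)$. By Bucher, Burger and Iozzi \cite{BBI}, the volume attains its maximum $\binom{n+1}{3}\vol(M)$ exactly at the conjugates of $\rho_{geom}$. Guilloux \cite[Conjecture~1]{Gui} conjectured that, on the component $X_n$ of the character variety containing $\rho_{geom}$, the volume stays away from this maximum outside any neighborhood of $\rho_{geom}$. Francaviglia and Savini \cite{FS} proved this for $n=2$. Savini \cite{Sav} treated finite index subgroups of the reflection group of the regular ideal tetrahedron, assuming the existence of flag valued boundary maps. We prove the conjecture in general, on all components.

\begin{theorem}\label{thm:infinity}
If $\rho_j\in\Hom(\pi,\PSL_n(\C))$ and $\vol(\rho_j)\to\binom{n+1}{3}\vol(M)$, then suitable conjugates of the $\rho_j$ converge to $\rho_{geom}$.
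\end{theorem}

Using the variation formula, Guilloux showed that his conjecture implies the next statement \cite[Theorem~2]{Gui}. The case $n=2$ is due to Dunfield \cite{Dun} and to Klaff and Tillmann \cite{KT}.

\begin{corollary}\label{cor:birational}
For every $n\geq2$ and every cusped hyperbolic three-manifold, restriction of characters to the peripheral subgroups is a birational map from $X_n$ to its image.
\end{corollary}

We take from \cite{Rez,PP} the principle that semisimplicity pushes the variation to the boundary, where it is compared with an invariant primitive of $\omega$. In Section~\ref{sec:forms} we make this explicit for an arbitrary invariant form, and prove the vanishing lemma behind Theorem~\ref{thm:high}. In Section~\ref{sec:volume} we define the volume, by averaging primitives over invariant measures on the Furstenberg boundary. Section~\ref{sec:variation} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:high}; there the flags are eliminated by means of the curve selection lemma. Theorem~\ref{thm:infinity} is proved in Section~\ref{sec:infinity}.

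\section{Invariant forms on the symmetric space}\label{sec:forms}

\subsection{Set-up and notations}

The volume will only depend on $\Ad\circ\rho$, so we assume that $G$ is the identity component of a real linear algebraic group. Let $K$ be a maximal compact subgroup and $\fg=\fk\oplus\fp$ the Cartan decomposition. We give $X=G/K$ the metric of the real Killing form, and denote its base point by $o$. An element $Y\in\fg$ is identified with the Killing field it generates. Invariant forms on $X$ are parallel, hence closed.

Let $\fa\subset\fp$ be maximal abelian and $F=A\cdot o$ the corresponding flat. Let $P=ZAU$ be a minimal parabolic subgroup, where $Z$ is the centralizer of $\fa$ in $K$. Each parabolic subgroup containing $P$, including $G$, has a decomposition $L'U'$ with $U'$ the unipotent radical and $L'$ stable under the Cartan involution. Let $A'\subset A$ be the split component of the center of $L'$, and put
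\[
C=K\cap L',\qquad S=(C\times A')\ltimes U',\qquad F'=A'\cdot o .
\]
We call these finitely many groups $S$ the \emph{standard amenable subgroups}; $P$ is one of them. We use the following results of Furstenberg and Moore \cite{Moo}. A subgroup of $G$ has amenable closure if and only if it preserves a probability measure on $G/P$. In that case it has a finite index subgroup that is conjugate into a standard amenable subgroup.

\subsection{Contractions with Killing fields}

For $Y\in\fg$ define a $(q-2)$-form on $X$ by
\[
\psi(Y)=-d^*\iota_Y\omega .
\]
It is linear in $Y$, and $g_*\psi(Y)=\psi(\Ad_gY)$ for $g\in G$.

\begin{lemma}\label{lem:psi}
We have $d\psi(Y)=\iota_Y\omega$. If $(e_j)$ is an orthonormal basis of $\fp$ and $Y_\fk$ is the component of $Y$ in $\fk$, then
\begin{equation}\label{eq:psi}
\psi(Y)_o=\sum_j\omega\big([Y_\fk,e_j],e_j,\,\cdot\,,\dots,\,\cdot\,\big).
\end{equation}
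\end{lemma}

\begin{proof}
By Kuga's lemma \cite[Chap.~II]{BW}, the Hodge Laplacian on forms on $X$ is minus the Casimir operator. The map $Y\mapsto\iota_Y\omega$ is equivariant, and the Casimir operator is the identity on $\fg$. Thus $(dd^*+d^*d)\iota_Y\omega=-\iota_Y\omega$. As $\iota_Y\omega$ is closed, the first claim follows. For the second, use $d^*=-\sum\iota_{e_j}\nabla_{e_j}$, $\nabla\omega=0$, and $\nabla_eY=[Y_\fk,e]$ at $o$.
\end{proof}

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If $H\in\fp$ commutes with $v_2,\dots,v_q\in\fp$, then $\omega(H,v_2,\dots,v_q)=0$. In particular $\omega|_F=0$.
\item Let $S=CA'U'$ be a standard amenable subgroup. If $q\geq4$, then $\psi(Y)|_{F'}=0$ for all $Y\in\fc\oplus\fa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\psi(H)$ vanishes at $o$ by \eqref{eq:psi}, and it is invariant under the centralizer of $H$ in $G$. So it vanishes along the orbit of $o$ under this centralizer. Hence $\iota_H\omega=d\psi(H)$ restricts to zero on that orbit, whose tangent space at $o$ contains the $v_j$.

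(2) The form $\psi(Y)$ is $A'$-invariant, so we may work at $o$, and by \eqref{eq:psi} we may assume $Y\in\fc$. The space $\fp$ is the orthogonal sum of the subspaces $\fp\cap(\fg_\alpha+\fg_{-\alpha})$, where $\pm\alpha$ runs over the weights of $\fa'$ on $\fg$, including $0$. Each summand is preserved by $\ad Y$. Choose the basis $(e_j)$ adapted to this sum, and let $H_1,\dots,H_{q-2}\in\fa'$ be linearly independent. We claim that each term
\[
\omega([Y,e_j],e_j,H_1,\dots,H_{q-2})
\]
vanishes. Let $\pm\alpha$ be the weight of $e_j$. Since $q-2\geq2$, after a change of basis in the span of the $H_i$ we have $\alpha(H_1)=0$. Then $H_1$ commutes with all the other entries, and (1) applies.
\end{proof}

\subsection{Cohomology of amenable subgroups}

In the next lemma $L=(C\times A')\ltimes U'$ is either a standard amenable subgroup, or a group $P\cap wPw^{-1}=ZA\,(U\cap wUw^{-1})$ with $w\in N_K(\fa)$.

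\begin{lemma}\label{lem:weights}
Let $\alpha$ be a closed $L$-invariant form on $X$, with values in $V=\R$ or in the dual $V=\fl^\vee$. Assume that $\alpha|_{F'}=0$ in the first case, and that $\alpha(Y)|_{F'}=0$ for all $Y\in\fc\oplus\fa'$ in the second. Then $\alpha=d\sigma$ for an $L$-invariant form $\sigma$. If $L=P$ and $V=\R$, we can choose $\sigma$ with $\sigma|_F=0$.
\end{lemma}

\begin{proof}
Both $X$ and $L\cdot o=L/C$ are contractible proper $L$-manifolds. By van Est's theorem \cite[Chap.~IX]{BW}, restriction to $L\cdot o$ is a quasi-isomorphism on invariant forms, both sides computing $\HH^*_c(L;V)$. The complex of invariant forms on $L/C$ is
\[
\Big(\textstyle\bigwedge^*(\fa'\oplus\fu')^\vee\otimes V\Big)^C .
\]
Choose $H\in\fa'$ with only positive eigenvalues on $\fu'$. It commutes with $C$, and it acts on this complex by the diagonalizable operator $d\iota_H+\iota_Hd$. Hence the eigenspaces with nonzero eigenvalue are acyclic subcomplexes. All eigenvalues of $H$ on $(\fa'\oplus\fu')^\vee$ and on $V$ are nonpositive. So the zero eigenspace is $(\bigwedge^*\fa'^\vee\otimes V_0)^C$, with $V_0=\R$ or $V_0=(\fc\oplus\fa')^\vee$. The hypothesis says that $\alpha$ has no component in it, and therefore $\alpha$ is exact. If $L=P$ then $L\cdot o=X$, and we can take a primitive with no component in the zero eigenspace.
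\end{proof}

\section{The volume of a representation}\label{sec:volume}

\subsection{Primitives on the boundary}

By Lemmas~\ref{lem:vanish} and~\ref{lem:weights} there is a $P$-invariant form $\beta$ on $X$ with
\[
d\beta=\omega\qquad\text{and}\qquad\beta|_F=0 .
\]
Primitives of this kind appear in \cite{Wie} and, for $\varpi$, in \cite{PP}. For $\xi=gP\in G/P$ put $\beta_\xi=g_*\beta$. For a probability measure $\nu$ on $G/P$ put $\beta_\nu=\int\beta_\xi\,d\nu(\xi)$. This is a primitive of $\omega$, invariant under the stabilizer of $\nu$.

\begin{lemma}\label{lem:indep}
Let $N$ be a closed connected oriented $(q-1)$-manifold, $\rho\colon\pi_1(N)\to G$ a representation, and $f\colon\widetilde N\to X$ a smooth equivariant map. If $\nu$ and $\nu'$ are $\rho$-invariant probability measures on $G/P$, then $\int_Nf^*\beta_\nu=\int_Nf^*\beta_{\nu'}$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $(G/P)^2$ is a finite union of locally closed $G$-orbits, each containing a point $(P,wP)$ with $w\in N_K(\fa)$. The form $\beta-w_*\beta$ is closed, vanishes on $F$, and is invariant under the stabilizer $P\cap wPw^{-1}$. By Lemma~\ref{lem:weights} it has an invariant primitive. Translating by $G$, we get an equivariant family of forms $\sigma_{\xi,\xi'}$, continuous on each orbit, with $d\sigma_{\xi,\xi'}=\beta_\xi-\beta_{\xi'}$.

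Let $\tau=\nu\otimes\nu'$. We claim that $\rho(\pi_1(N))$ acts equicontinuously on the support of $\tau$. Embed $(G/P)^2$ equivariantly in a real projective space. Let $\PP(E_1)\cup\dots\cup\PP(E_r)$ be the smallest finite union of subspaces containing the support, written without redundancy. The group permutes the $E_j$. By minimality, the restriction of $\tau$ to $\PP(E_j)$ is not carried by two proper subspaces. By Furstenberg's lemma \cite[Lemma~3.2.1]{Zim}, its stabilizer in $\mathrm{PGL}(E_j)$ is then compact. This proves the claim.

So the support has an invariant metric. Its intersection with each $G$-orbit is locally closed and invariant, hence an increasing union of compact invariant sets $Q$. For each such $Q$,
\[
\int_Q(\beta_\xi-\beta_{\xi'})\,d\tau=d\int_Q\sigma_{\xi,\xi'}\,d\tau
\]
is the differential of a $\rho$-invariant form, so its pull-back has integral zero on $N$. The forms $\beta_\xi$ are bounded on compact subsets of $X$, uniformly in $\xi$. We conclude by dominated convergence, summing over the orbits.
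\end{proof}

\subsection{Definition and continuity}

\begin{definition}\label{def:vol}
Let $\rho\in\Hom_{am}(\pi,G)$. Choose a smooth equivariant map $f\colon\widetilde M\to X$ and a $\rho(\pi_i)$-invariant probability measure $\nu_i$ on $G/P$ for each $i$. Set
\[
\vol_\omega(\rho)=\int_Mf^*\omega-\sum_{i=1}^k\int_{N_i}f^*\beta_{\nu_i}.
\]
\end{definition}

This does not depend on $f$, by Stokes' theorem applied to an equivariant homotopy. It does not depend on the $\nu_i$ by Lemma~\ref{lem:indep}, nor on $\beta$ by Lemma~\ref{lem:weights}. It is invariant under conjugation. Lemma~\ref{lem:indep} also shows that the $i$-th boundary term equals
\begin{equation}\label{eq:cover}
\frac1r\int_{N'}f^*\beta_{\nu'}
\end{equation}
for any connected covering $N'\to N_i$ of degree $r$ and any $\rho(\pi_1(N'))$-invariant probability measure $\nu'$.

We view $\Hom(\pi,G)$ as a subset of $G^s$ by means of $s$ generators of $\pi$.

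\begin{proposition}\label{prop:cont}
There are real analytic functions $I$ on $G^s$ and $J_i$ on $G^s\times G/P$ such that, for all $\rho$ and $\nu_i$ as above,
\[
\vol_\omega(\rho)=I(\rho)-\sum_i\int_{G/P}J_i(\rho,\xi)\,d\nu_i(\xi).
\]
In particular $\vol_\omega$ is continuous on $\Hom_{am}(\pi,G)$.
\end{proposition}

\begin{proof}
Take a smooth compactly supported $\varphi\geq0$ on $\widetilde M$ with $\sum_{\gamma\in\pi}\varphi(\gamma^{-1}x)=1$, and similar functions $\varphi_i$ on $\widetilde N_i$. Let $f_\rho(x)$ be the barycenter of the points $\rho(\gamma)o$ with weights $\varphi(\gamma^{-1}x)$. The map $f_\rho$ is smooth and equivariant. Put
\[
I(\rho)=\int_{\widetilde M}\varphi\,f_\rho^*\omega,\qquad J_i(\rho,\xi)=\int_{\widetilde N_i}\varphi_i\,f_\rho^*\beta_\xi .
\]
Only finitely many $\gamma$ occur in these integrals. Writing them as words in the generators extends $I$ and $J_i$ to $G^s$. By the implicit function theorem the barycenter is analytic in the points and the weights, and $\beta_\xi$ is analytic on $G/P\times X$. Hence $I$ and $J_i$ are analytic.

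If $\rho_j\to\rho$, then along a subsequence any $\rho_j(\pi_i)$-invariant measures converge weakly to a $\rho(\pi_i)$-invariant measure. This gives continuity.
\end{proof}

\subsection{Comparison with bounded cohomology}

Here cochains are continuous functions on powers of $X$; we refer to \cite{Mon} for the fact that they compute the continuous and the bounded cohomology of closed subgroups. Suppose that the $\pi_i$ are amenable and that the class of $\omega$ is represented by a bounded $G$-invariant cocycle $c$. The volume is then usually defined, as in \cite{BBI}, by
\begin{equation}\label{eq:bounded}
f^*c\,(z)-\sum_if^*b_i\,(\partial_iz).
\end{equation}
In this formula $z$ is a relative fundamental cycle, $\partial_iz$ is the part of $\partial z$ in $N_i$, and $b_i$ is any bounded $\rho(\pi_i)$-invariant primitive of $c$.

\begin{proposition}\label{prop:bounded}
The number \eqref{eq:bounded} equals $\vol_\omega(\rho)$.
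\end{proposition}

\begin{proof}
Let $\mathcal I$ denote integration over geodesic simplices, which induces the van Est isomorphism. Write $c=\mathcal I\omega+\delta c_1$ with $c_1$ invariant under $G$. By amenability $c=\delta b=\delta b'$ with $b,b'$ bounded, $b$ invariant under $P$, and $b'$ invariant under $N_K(\fa)A$. Then $e=b-c_1-\mathcal I\beta$ is a $P$-invariant cocycle.

On $F$ we have $\mathcal I\beta=0$, and $b-b'$ is a coboundary because $\HH^{q-1}_{cb}(A)=0$. So the class of $e|_F$ in $\HH_c^{q-1}(A)=\bigwedge^{q-1}\fa^\vee$ is that of $b'-c_1$, which is invariant under the Weyl group. An alternating form invariant under a reflection is killed by contraction with the corresponding coroot, and the coroots span $\fa$. Thus this class is zero. By Lemma~\ref{lem:weights}, $e=\delta e_1$ with $e_1$ invariant under $P$.

Translate $b$ and $e_1$ by $G$ and average with respect to $\nu_i$. We obtain a bounded $\rho(\pi_i)$-invariant primitive $b_i$ of $c$ that differs from $c_1+\mathcal I\beta_{\nu_i}$ by an invariant coboundary. So \eqref{eq:bounded} equals $f^*\mathcal I\omega(z)-\sum_if^*\mathcal I\beta_{\nu_i}(\partial_iz)$. This is $\vol_\omega(\rho)$, because straightening simplices is equivariantly homotopic to the identity.
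\end{proof}

\section{The variation formula}\label{sec:variation}

\subsection{Reduction to the boundary}

Let $\rho_t$ be a smooth path of representations and $f_t$ a smooth family of equivariant maps, for instance $f_{\rho_t}$. We omit $t$ from the notation. A \emph{potential} is a smooth map $u$ from the universal covering to $\fg$ with
\[
u(\gamma x)=\Ad_{\rho(\gamma)}u(x)+\dot\rho(\gamma)\rho(\gamma)^{-1}.
\]
One is given by $u(x)=\sum_\gamma\varphi(\gamma^{-1}x)\dot\rho(\gamma)\rho(\gamma)^{-1}$. If all $\rho_t$ take values in $S$, this one takes values in $\fs$. The $1$-form $du$ is equivariant, and so is the vector field $v(x)=\dot f(x)-u(x)_{f(x)}$ along $f$. Writing $u=\sum u^aY_a$ in a basis of $\fg$, we put
\[
du\wedge f^*\psi=\sum_adu^a\wedge f^*\psi(Y_a),
\]
and likewise for other forms with values in a dual Lie algebra.

For a standard amenable subgroup $S=CA'U'$, let $\nu_S$ be the $C$-invariant probability measure on the $C$-orbit of the base point of $G/P$. It is $S$-invariant, since $A'U'$ is normal in $S$ and contained in $P$. Put $\beta_S=\beta_{\nu_S}$. As $C$ fixes $F'\subset F$ pointwise, $\beta_S|_{F'}=0$. Define an $S$-invariant $(q-2)$-form with values in $\fs^\vee$ by
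\[
\zeta_S(Y)=\psi(Y)+\iota_Y\beta_S,\qquad Y\in\fs .
\]
It is closed, because $d\iota_Y\beta_S=-\iota_Y\omega$ by Cartan's formula. The fields in $\fc$ vanish on $F'$ and those in $\fa'$ are tangent to it, so
\begin{equation}\label{eq:zeta}
\zeta_S(Y)|_{F'}=\psi(Y)|_{F'}\qquad\text{for }Y\in\fc\oplus\fa' .
\end{equation}

\begin{proposition}\label{prop:var}
Suppose that for each $i$ there are a connected covering $N_i'\to N_i$ of degree $r_i$, a standard amenable subgroup $S_i$, and a smooth path $g_i(t)\in G$, such that $g_i^{-1}\rho g_i$ maps $\pi_1(N_i')$ into $S_i$ for all $t$. Let $f_i=g_i^{-1}f$, and let $u_i$ be an $\fs_i$-valued potential on $\widetilde N_i$ for this conjugate path. Then
\begin{equation}\label{eq:var}
\frac d{dt}\vol_\omega(\rho_t)=-\sum_i\frac1{r_i}\int_{N_i'}du_i\wedge f_i^*\zeta_{S_i}.
\end{equation}
The right hand side does not change if we add to $\zeta_{S_i}$ the differential of an $S_i$-invariant form.
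\end{proposition}

\begin{proof}
Write $f^*\iota_v\omega$ for the form $\omega(v,df\,\cdot\,,\dots,df\,\cdot\,)$. By Lemma~\ref{lem:psi},
\begin{equation}\label{eq:parts}
f^*\iota_u\omega=d\Big(\sum_au^af^*\psi(Y_a)\Big)-du\wedge f^*\psi .
\end{equation}
Hence $\frac d{dt}f^*\omega=d(f^*\iota_{\dot f}\omega)=d\Theta$, where
\[
\Theta=f^*\iota_v\omega-du\wedge f^*\psi .
\]
The form $\Theta$ descends to $M$. Therefore
\[
\frac d{dt}\int_Mf^*\omega=\sum_i\frac1{r_i}\int_{N_i'}\Theta .
\]

Two potentials on $\widetilde N_i$ differ by an equivariant map. By \eqref{eq:parts} applied to this difference, the two forms $\Theta$ differ by an exact form on $N_i'$. Moreover $\Theta$ is unchanged when $(\rho,f,u)$ is replaced by $(g\rho g^{-1},gf,\Ad_gu+\dot gg^{-1})$, for a smooth path $g$. So we may compute $\int_{N_i'}\Theta$ with $f_i$ and $u_i$.

Drop the index $i$. By \eqref{eq:cover}, the boundary term of the volume is $\frac1r\int_{N'}f^*\beta_S$. Since $u$ takes values in $\fs$, we have $d(f^*\iota_u\beta_S)=\sum_adu^a\wedge f^*\iota_{Y_a}\beta_S-f^*\iota_u\omega$, where now $(Y_a)$ is a basis of $\fs$. Thus
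\begin{align*}
\frac d{dt}f^*\beta_S&=f^*\iota_{\dot f}\omega+d(f^*\iota_{\dot f}\beta_S)\\
&=f^*\iota_v\omega+d(f^*\iota_v\beta_S)+\sum_adu^a\wedge f^*\iota_{Y_a}\beta_S .
\end{align*}
The middle term is exact on $N'$. Subtracting from $\Theta$ and integrating gives \eqref{eq:var}. The last assertion follows from $du\wedge f^*d\sigma=-d(du\wedge f^*\sigma)$.
\end{proof}

\subsection{Dimension at least four}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By \eqref{eq:zeta} and Lemmas~\ref{lem:vanish}(2) and~\ref{lem:weights}, every $\zeta_S$ is the differential of an $S$-invariant form. So the derivative in \eqref{eq:var} is zero.

Choose finite index subgroups $\pi_i'\subset\pi_i$ and standard amenable subgroups $S_i$. The set
\[
\{(\rho,g_1,\dots,g_k)\in\Hom(\pi,G)\times G^k\mid g_i^{-1}\rho(\pi_i')g_i\subset S_i\text{ for all }i\}
\]
is semialgebraic, hence a finite union of connected smooth manifolds. By Proposition~\ref{prop:var} the volume is constant on each of them. There are countably many choices of $(\pi_i',S_i)$, and by Moore's theorem the projections of these sets cover $\Hom_{am}(\pi,G)$. Thus $\vol_\omega$ takes countably many values. Being continuous, it is constant on connected components. If the $\pi_i$ are amenable, then $\Hom_{am}(\pi,G)=\Hom(\pi,G)$ is semialgebraic and has finitely many components.
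\end{proof}

\subsection{Deforming the eigenvalues in dimension three}

Now $G$ is complex, $P=B$ and $\omega=\varpi$. Consider the real analytic set
\[
\mathcal Z=\{(\rho,\xi_1,\dots,\xi_k)\in\Hom(\pi,G)\times(G/B)^k\mid\rho(\pi_i)\text{ fixes }\xi_i\text{ for all }i\}.
\]
A point of $\mathcal Z$ determines a system of eigenvalues $\chi$, which depends analytically on it. The resulting map $\mathcal Z\to\mathcal E$ is onto and proper, and $\mathcal E$ is closed in $\Hom(\pi,G)\times\HH^1(\partial M;D)$. By Proposition~\ref{prop:cont} with Dirac measures, the volume is the restriction to $\mathcal Z$ of an analytic function.

\begin{lemma}\label{lem:smooth}
Along a smooth path in $\mathcal Z$ we have $\frac d{dt}\vol=\eta_\lambda(\dot\lambda)$.
\end{lemma}

\begin{proof}
Lift $\xi_i(t)$ to $g_i(t)\in G$ and apply Proposition~\ref{prop:var} with $S_i=B$ and $r_i=1$. As $(ie_j)$ is an orthonormal basis of $\fk$, the Casimir operator on $\fg$ is $2\sum_j(\ad e_j)^2$. Thus $\sum_j(\ad e_j)^2=\frac12$. For $Y\in i\fa$ and $H\in\fa$, formulas \eqref{eq:varpi} and \eqref{eq:psi} give
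\[
\psi(Y)_o(H)=-2\,\Im\sum_j\big\langle Y,[e_j,[e_j,H]]\big\rangle=-\langle\Im Y,H\rangle .
\]
The two ends of this equality also agree for $Y\in\fa$, where both vanish.

Let $h\colon X\to\fa$ be given by $h(\exp(H)x\cdot o)=H$ for $x\in U$. For $Y\in\mathfrak b$ let $Y_\fd$ be its projection to $\fd$. The form $\zeta_0(Y)=-\langle\Im Y_\fd,dh\rangle$ is closed and $B$-invariant. By \eqref{eq:zeta} and Lemma~\ref{lem:weights}, we may replace $\zeta_B$ by $\zeta_0$ in \eqref{eq:var}. Hence
\[
\frac d{dt}\vol=\sum_i\int_{N_i}\big\langle d\,\Im(u_i)_\fd\wedge d(h\circ f_i)\big\rangle .
\]
Under $\gamma\in\pi_i$, the function $(u_i)_\fd$ increases by $\dot\lambda(\gamma)$ and $h\circ f_i$ increases by $\Re\lambda(\gamma)$. So the two $1$-forms represent $\Im\dot\lambda$ and $\Re\lambda$.
\end{proof}

The next lemma removes the flags. Fix a norm on $\HH^1(\partial M;\fd)$, and notice that $\eta_\lambda(\mu)$ is real bilinear in $(\lambda,\mu)$.

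\begin{lemma}\label{lem:whitney}
Let $(\rho_j,\chi_j)\to(\rho,\chi)$ and $(\rho_j',\chi_j')\to(\rho',\chi)$ in $\mathcal E$, with $\vol(\rho)=\vol(\rho')$. Let $\lambda_j,\lambda_j'$ be the logarithms of $\chi_j,\chi_j'$ for one branch near $\chi$. For every $\varepsilon>0$ and all large $j$,
\[
\big|\vol(\rho_j')-\vol(\rho_j)-\eta_{\lambda_j}(\lambda_j'-\lambda_j)\big|\leq\varepsilon\,|\lambda_j'-\lambda_j| .
\]
\end{lemma}

\begin{proof}
Suppose not. By properness, a subsequence violating the inequality lifts to a sequence in $\mathcal Z\times\mathcal Z$ converging to some $(z_0,z_0')$. Near this point consider the analytic functions
\[
\delta(z,z')=\lambda(z')-\lambda(z),\qquad R(z,z')=\vol(z')-\vol(z)-\eta_{\lambda(z)}(\delta).
\]
Both vanish at $(z_0,z_0')$, which lies in the closure of the semianalytic set $\{|R|>\varepsilon|\delta|\}\subset\mathcal Z\times\mathcal Z$; we may take the norm Euclidean. By the curve selection lemma \cite{Loj}, there is an analytic arc $(z(t),z'(t))$ starting at $(z_0,z_0')$ and lying in this set for $t>0$. By Lemma~\ref{lem:smooth},
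\[
\dot R=\eta_{\lambda'}(\dot\lambda')-\eta_\lambda(\dot\lambda)-\eta_{\dot\lambda}(\delta)-\eta_\lambda(\dot\lambda'-\dot\lambda)=\eta_\delta(\dot\lambda')-\eta_{\dot\lambda}(\delta).
\]
So $|\dot R|\leq c\,|\delta|$ for a constant $c$. Since $\delta$ is analytic and $\delta(0)=0$, its norm is nondecreasing for small $t\geq0$. Hence $|R(t)|\leq c\,t\,|\delta(t)|$, which contradicts $|R|>\varepsilon|\delta|$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(\rho,\chi)\in\mathcal E$. By Lemma~\ref{lem:whitney} with $\rho'=\rho$ and $\chi_j'=\chi_j$, it has a compact neighborhood $\mathcal U$ in which points with the same eigenvalues have the same volume. We take $\mathcal U$ small enough for a logarithm $\lambda$ to be defined on it. The volume then descends to a function $\Phi$ on the compact set $\lambda(\mathcal U)$.

Any two points of $\mathcal U$ with the same eigenvalues can now serve as limits in Lemma~\ref{lem:whitney}. By compactness,
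\[
\Phi(\lambda')-\Phi(\lambda)-\eta_\lambda(\lambda'-\lambda)=o(|\lambda'-\lambda|)
\]
uniformly on $\lambda(\mathcal U)$. By Whitney's extension theorem \cite{Whi}, $\Phi$ extends to a $C^1$ function whose differential is $\eta$ at every point of $\lambda(\mathcal U)$. A cut-off function makes it globally defined on $\HH^1(\partial M;D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Decompose $\C^n$ into generalized joint eigenspaces of $\rho_t(l_i)$ and $\rho_t(m_i)$. This shows that every ordering of the joint eigenvalues comes from an invariant flag. So the $a_i,b_i$ define a continuous path in $\mathcal E$, with $\lambda(l_i)=a_i$ and $\lambda(m_i)=b_i$. On $N_i$ we have $\int\alpha\wedge\alpha'=\alpha(l_i)\alpha'(m_i)-\alpha(m_i)\alpha'(l_i)$ for closed $1$-forms, so $\eta$ is the form in the statement.

Both formulas now follow from Theorem~\ref{thm:main} and the chain rule, the second one for Stieltjes integrals after subdividing $[0,1]$. Finally, Parusi\'nski and Rainer \cite{PR} proved that a continuous root of a $C^{n-1,1}$ curve of monic polynomials of degree $n$ is absolutely continuous. This applies to the characteristic polynomials of $\rho_t(l_i)$ and $\rho_t(m_i)$ when $\rho_t$ is $C^n$.
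\end{proof}

\subsection{Comparison with the formula of Pitsch and Porti}

In \cite{PP}, $a_i$ and $b_i$ are upper triangular logarithms, and they are assumed differentiable together with the conjugating matrices. The trace in the formula only involves their diagonal entries, so Corollary~\ref{cor:paths} contains that theorem. Conjugating matrices need not exist continuously, even for smooth paths with smooth eigenvalues. For example, send the meridian of a knot group to the exponential of
\[
e^{-1/t^2}\begin{pmatrix}\cos(1/t)&\sin(1/t)\\ \sin(1/t)&-\cos(1/t)\end{pmatrix}.
\]
On the other hand, the volume is not a differentiable function of $\rho$ \cite{NZ,PP}. So the eigenvalues cannot be replaced by $\rho$ in Theorem~\ref{thm:main}.

\section{Representations of almost maximal volume}\label{sec:infinity}

\subsection{Some known results on the Borel cocycle}

We identify $\pi$ with a lattice in $\PSL_2(\C)$. Let $\mathcal F$ be the manifold of complete flags in $\C^n$, and $\mathcal V\colon\PP^1\to\mathcal F$ the osculating flag of the rational normal curve. Let $v_3$ be the volume of the regular ideal tetrahedron, and put $c_n=\binom{n+1}3$. Bucher, Burger and Iozzi \cite{BBI} construct a $\PSL_n(\C)$-invariant measurable cocycle $B_n\colon\mathcal F^4\to[-c_nv_3,c_nv_3]$. Its class and that of $\varpi$ both restrict to the hyperbolic volume class on the upper left $\SL_2(\C)$, so they agree. By Proposition~\ref{prop:bounded}, their Borel invariant is our $\vol$. Besides the description of the maximum recalled in the introduction, we use two facts.

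\begin{enumerate}
\item[(A)] \cite[Propositions~26 and~28]{BBI} Let $\phi$ be a measurable $\rho$-equivariant map from $\PP^1$ to the probability measures on $\mathcal F$. Such a map exists, by amenability of the action on $\PP^1$ \cite{Zim}. For all distinct $s_0,\dots,s_3\in\PP^1$,
\[
\int_{\pi\backslash\PSL_2(\C)}B_n\big(\phi(gs_0)\otimes\dots\otimes\phi(gs_3)\big)\,dg=\frac{\vol(\rho)}{\vol(M)}\,\vol(s_0,\dots,s_3),
\]
where $dg$ is the invariant probability measure.
\item[(B)] \cite[Section~2]{Sav} Let $(s_0,\dots,s_3)$ be a positively oriented regular ideal tetrahedron. If $B_n(F^j_0,\dots,F^j_3)\to c_nv_3$, then there are $h_j\in\PSL_n(\C)$ with $h_jF^j_i\to\mathcal V(s_i)$ for $i=0,\dots,3$.
\end{enumerate}

\subsection{Random configurations of points}

Let $\rho_j$ be as in Theorem~\ref{thm:infinity}, with maps $\phi_j$ as in (A). Let $\phi_j^1$ be the measure on $\PP^{n-1}$ obtained from $\phi_j$ by keeping only the line of each flag. We denote the round probability measure on $\PP^1$ by $dx$, and put
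\[
\mu_j=\int_{\PP^1}\phi^1_j(x)\,dx .
\]

The set $\Sigma\subset\PP^1$ of vertices of the tessellation of hyperbolic space by regular ideal tetrahedra is dense. Let $E\subset\Sigma$ be finite, with at least $n$ elements. Any $n$ points of the rational normal curve are independent. So the configuration $(\mathcal V^1(s))_{s\in E}$ has a compact neighborhood $\mathcal K_E$ in $(\PP^{n-1})^E$ in which any $n$ points are independent. Put $\mathcal G_E=\PSL_n(\C)\cdot\mathcal K_E$.

For $R>0$, let $m_R$ be the normalized Haar measure on the set of $g\in\PSL_2(\C)$ that move the base point of hyperbolic space by at most $R$. Define probability measures on $(\PP^{n-1})^E$ by
\[
\Lambda_j=\int\bigotimes_{s\in E}\phi^1_j(gs)\,dm_R(g).
\]
As $m_R$ is invariant under rotations, each one-point marginal of $\Lambda_j$ is $\mu_j$. The next lemma adapts the reflection argument of \cite{BBI,Sav}.

\begin{lemma}\label{lem:random}
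For fixed $E$ and $R$, we have $\Lambda_j(\mathcal G_E)\to1$.
\end{lemma}

\begin{proof}
Take finitely many tetrahedra of the tessellation, connected through faces, whose set of vertices $E'$ contains $E$. Order the vertices of each one positively. We claim that there is $\varepsilon>0$ with the following property: if $(F_s)_{s\in E'}$ satisfies $B_n\geq c_nv_3-\varepsilon$ on each of these tetrahedra, then the lines $(F_s^1)_{s\in E}$ lie in $\mathcal G_E$.

Indeed, consider a sequence of configurations for which these values of $B_n$ tend to $c_nv_3$. By (B), each tetrahedron $T$ gives a sequence $h_j^T$ carrying its four flags towards those of $\mathcal V$. Two transverse flags and a generic line determine continuously a projective frame. Hence $h_j^T(h_j^{T'})^{-1}\to1$ when $T$ and $T'$ share a face. So a single sequence works for all the tetrahedra, and the claim follows.

By (A), on each tetrahedron the nonnegative function $c_nv_3-B_n$ has mean tending to $0$ with respect to $dg$. The same holds for $m_R$, whose projection to $\pi\backslash\PSL_2(\C)$ has bounded density. Markov's inequality finishes the proof.
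\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $(p_s)_{s\in E}$ lie in the closure of $\mathcal G_E$, and let $W\subset\PP^{n-1}$ be a projective subspace. Then either at most $n-1$ of the $p_s$ lie in $W$, or at most $n-1$ of them lie outside $W$.
\end{lemma}

\begin{proof}
Write $p=\lim h_jx^j$ with $x^j\to x\in\mathcal K_E$, and with matrices $h_j$ of norm one converging to some $h\neq0$. Then $p_s=hx_s$ whenever $x_s\notin\ker h$. A proper subspace contains at most $n-1$ of the $x_s$. If the image of $h$ lies in $W$, then $p_s\in W$ unless $x_s\in\ker h$. Otherwise $h^{-1}(W)$ is a proper subspace containing $\ker h$, and $p_s\notin W$ unless $x_s\in h^{-1}(W)$.
\end{proof}

\subsection{Compactness}

We may conjugate $\rho_j$ by any $h_j$ and replace $\phi_j$ by $h_{j*}\phi_j$. This does not change $\Lambda_j(\mathcal G_E)$. We use this freedom to balance $\mu_j$, as in \cite{BLY}.

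\begin{lemma}\label{lem:balance}
After conjugation, every weak limit $\mu$ of the $\mu_j$ satisfies $\mu(W)<1$ for all proper subspaces $W$.
\end{lemma}

\begin{proof}
Take $|E|=n^2$. A hyperplane $W$ contains at most $n-1$ points of a configuration in $\mathcal G_E$. Therefore
\[
n^2\mu_j(W)\leq n-1+n^2\big(1-\Lambda_j(\mathcal G_E)\big).
\]
Fix $j$ so large that the last term is at most $1/2$. By compactness there are $\theta<1/n$ and $\varepsilon>0$ such that $\mu_j\{[y]:|\langle y,y_0\rangle|<\varepsilon|y|\}\leq\theta$ for all unit vectors $y_0$; here $\langle\, ,\rangle$ is the Hermitian product.

For $h\in\SL_n(\C)$ we have $|hy|\geq\varepsilon\|h\|\,|y|$ outside one such set, and $|hy|\geq\|h\|^{1-n}|y|$ everywhere. So, when $\varepsilon\|h\|\geq1$,
\[
\int\log\frac{|hy|}{|y|}\,d\mu_j\geq(1-n\theta)\log\|h\|+(1-\theta)\log\varepsilon .
\]
The left hand side thus attains its minimum. After conjugation it does so at the identity. Differentiating, $\int\langle Hy,y\rangle/|y|^2\,d\mu_j=0$ for every traceless Hermitian $H$, and this passes to $\mu$. Let $H$ be the traceless part of the orthogonal projection onto the vector space underlying $W$, of dimension $r<n$. We get $\mu(W)\leq r/n$.
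\end{proof}

\begin{lemma}\label{lem:zero}
Such a limit $\mu$ gives measure zero to every proper subspace.
\end{lemma}

\begin{proof}
Suppose $0<\mu(W)<1$, and put $\varepsilon=\frac12\mu(W)(1-\mu(W))$. Fix disjoint closed discs $O,O'\subset\PP^1$. Fix also a compact set $Q$ of pairs of distinct points of $\PP^1$, of measure at least $1-\varepsilon$ for $dx\,dx'$.

The group $\PSL_2(\C)$ is transitive on pairs of distinct points, and $O\times O'\times Q$ is compact. So there are $R$ and $c>0$ such that, for all $(s,s')\in O\times O'$, the image of $m_R$ under $g\mapsto(gs,gs')$ is at least $c\,dx\,dx'$ on $Q$.

Now choose $\ell\geq n$ points of $\Sigma$ in each disc, and let $E$ be the set of these $2\ell$ points. Notice that $c$ does not depend on $\ell$. For $s\in E\cap O$, $s'\in E\cap O'$ and a continuous function $w\colon\PP^{n-1}\to[0,1]$,
\[
\int w(p_s)\big(1-w(p_{s'})\big)\,d\Lambda_j\geq c\,\Big(\mu_j(w)\big(1-\mu_j(w)\big)-\varepsilon\Big).
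\]
Pass to a subsequence along which $\mu_j\to\mu$ and $\Lambda_j\to\Lambda$. Then let $w$ decrease to the characteristic function of $W$. We obtain
\[
\Lambda\{p_s\in W,\ p_{s'}\notin W\}\geq c\,\varepsilon .
\]
By Lemma~\ref{lem:random}, $\Lambda$ is carried by the closure of $\mathcal G_E$. There, by Lemma~\ref{lem:dichotomy}, at most $(n-1)\ell$ of these $\ell^2$ events occur simultaneously. Hence $c\,\varepsilon\,\ell^2\leq(n-1)\ell$, which is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinity}]
It is enough to show that every subsequence has a further subsequence converging to $\rho_{geom}$ after conjugation. Conjugate as in Lemma~\ref{lem:balance} and assume $\mu_j\to\mu$. Let $\gamma\in\pi$. Its Jacobian on $\PP^1$ is bounded above and below, so equivariance gives
\[
\rho_j(\gamma)_*\mu_j\leq C_\gamma\,\mu_j
\]
with $C_\gamma$ independent of $j$.

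Suppose that $\rho_j(\gamma)$ is unbounded. Along a subsequence, representatives of norm one converge to a nonzero singular matrix $h$. By Lemma~\ref{lem:zero} the kernel of $h$ has measure zero, so $\rho_j(\gamma)_*\mu_j\to h_*\mu$. This probability measure is carried by the image of $h$ and is at most $C_\gamma\mu$. That contradicts Lemma~\ref{lem:zero}.

Thus $\rho_j$ is bounded on a finite set of generators, and a subsequence converges to a representation $\rho$. By Proposition~\ref{prop:cont}, $\vol(\rho)=c_n\vol(M)$. By \cite[Theorem~1]{BBI}, $\rho$ is conjugate to $\rho_{geom}$.
\end{proof}

In particular the volume is bounded away from its maximum outside any neighborhood of the geometric character. This is the hypothesis of \cite[Theorem~2]{Gui}, whose conclusion is Corollary~\ref{cor:birational}.

\end{document}
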